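\documentclass[aps,pra,onecolumn,notitlepage,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bv}{{\bm v}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bx}{{\bm x}}
\newcommand{\be}{{\bm\epsilon}}
\newcommand{\bnu}{{\bm\nu}}

\begin{document}

\title{Quantum central limit theorem for two-state quantum walks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The position of a homogeneous quantum walk, divided by time, converges in law.
For two-state walks the limiting density was computed by Konno on the line,
and by Asahara, Funakawa, Seki and Suzuki in the plane.
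The planar method does not carry over to three dimensions.

We determine the limit law of every homogeneous two-state walk on $\mathbb Z^d$
with steps in $\{\pm1\}^d$, for all $d$ and all initial states.
Each such walk factors into coins and shifts.
Unless it reduces to a lower dimension, its limiting density is a weighted sum of
$2^d$ elementary functions on an intersection of $d$ elliptic cylinders.
These functions specialize to the known Konno functions when $d=1,2$.
We also find the maximal speed and the caustics, and we prove an exact product
formula at finite times, from which a local limit theorem follows.

The restriction on the steps cannot be dropped: there is a two-state walk on
$\mathbb Z$ with steps $\pm1,\pm3$ whose limiting density is not expressible by radicals.
\end{abstract}

\maketitle

\section{Introduction}

The central limit theorem for classical random walks gives one formula, the Gaussian,
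in every dimension. Its counterpart for quantum walks (QWs) is the
\emph{weak limit theorem} (WLT), which says that the position $\bm X_t$ at time $t$,
divided by $t$, converges in law to an asymptotic velocity $\bm V$.
The existence of $\bm V$ is known in great generality \cite{GJS,CJWW}.
Its probability density function (PDF), however, has been computed one dimension at a time.
This paper gives a single formula for two-state walks in all dimensions.

\subsection{Weak Limit Theorems}

On the line, Konno \cite{Konno02,Konno05} showed that the PDF is a weight,
which depends on the initial state, times the \emph{Konno function}
\begin{equation}\label{eq:konno1}
 f_{\rm K}(v;a)=\frac{\sqrt{1-a^2}}{\pi(1-v^2)\sqrt{a^2-v^2}},\qquad |v|<a .
\end{equation}
In the plane, Watabe et al.\ \cite{WKKK} and Di Franco et al.\ \cite{DMMB} solved
one-parameter families of models.
Asahara, Funakawa, Seki and Suzuki \cite[Theorems 4 and 9]{AFSS} then treated
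the general two-state walk with steps in $\{\pm1\}^2$ and an arbitrary initial state.
Their PDF is $w_+f_++w_-f_-$, with the \emph{2D Konno functions}
\begin{equation}\label{eq:konno2}
 f_\pm=\frac{F_0\pm\sqrt{F_1F_2}}{2\pi^2(1-v_1^2)(1-v_2^2)\sqrt{F_1F_2}}
 \quad\text{on }\{F_1>0,\ F_2>0\},
\end{equation}
where $F_0,F_1,F_2$ are explicit quadratic polynomials.
This is the closest earlier result, and the one that we extend.

\subsection{Finding Konno Functions in Higher Dimensions}

Two-state walks in dimension $d\ge3$ have been studied as \emph{alternate} QWs \cite{RDSV}
and as lattice versions of the Weyl equation \cite{BB,DMPT3}.
We know of no explicit limiting PDF for any of them, unless the walk reduces to a lower dimension.
The difficulty lies in inverting the group velocity map.
In \cite{AFSS} this is done by elimination between two independent cosines.
For $d=3$ there are four dependent cosines, and Sec.~IV\,C\,3 of that paper
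regards a direct inversion as intractable. Three questions remain.
\begin{enumerate}
\item \emph{What are the PDF, its support and its singularities in dimension $d$?}
\item \emph{Can the individual probabilities $P(\bm X_t=\bx)$ be described as explicitly?}
\item \emph{Does every two-state walk of finite range have a PDF in closed form?}
\end{enumerate}
We answer them as follows.
\begin{enumerate}
\item Theorems~\ref{thm:normal} and~\ref{thm:main} give the limit law of every
homogeneous two-state walk with steps in $\{\pm1\}^d$.
For an irreducible walk started at the origin, the PDF is an affine function times
\begin{equation}\label{eq:K}
 K_d(\bv)=\frac{1}{\pi^d\sqrt{G_1\cdots G_d}}
 \left(1-\prod_{j=1}^d\frac{c_j-v_{j-1}v_j}{1-v_j^2}\right)
\end{equation}
on the set where all $G_j$ are positive. Here $v_0=v_d$, the numbers $c_j\in(-1,1)$
are the parameters of the walk, and
\begin{equation}\label{eq:G}
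 G_j(\bv)=1-c_j^2-v_{j-1}^2-v_j^2+2c_jv_{j-1}v_j .
\end{equation}
\item Theorem~\ref{thm:local} gives an exact formula for the state at time $t$,
and its pointwise asymptotics throughout the interior of the support.
\item Theorem~\ref{thm:nogo} shows that a formula in radicals already fails to exist
for a walk with steps $\pm1,\pm3$.
\end{enumerate}

The main idea is to solve for the eigenvector before solving for the wave vector.
The $j$th component of the group velocity is, up to sign, the height of the eigenvector
on the Bloch sphere at the moment of the $j$th shift.
The heights before and after a coin determine the vector up to a reflection.
The inversion therefore splits into $d$ independent quadratic equations.

Section~\ref{sec:models} defines the walks, and Sec.~\ref{sec:results} states the results.
Section~\ref{sec:discussion} relates them to earlier work.
The limit theorems are proved in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:conclusion} is a summary.
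The remaining proofs are in the appendices.

\section{Models}\label{sec:models}

\subsection{Probability and Dynamics}

Let $d\ge1$. We consider unitary operators $U$ on $\ell^2(\mathbb Z^d;\mathbb C^2)$ of the form
\begin{equation}\label{eq:walk}
 (U\Psi)(\bx)=\sum_{\bm h\in\{\pm1\}^d}Q_{\bm h}\Psi(\bx-\bm h),
\end{equation}
where the $Q_{\bm h}$ are constant $2\times2$ matrices.
The initial state $\Psi_0$ is any unit vector. We put $\Psi_t=U^t\Psi_0$ and
$P(\bm X_t=\bx)=|\Psi_t(\bx)|^2$.
The Fourier transform $\hat\Psi(\bk)=\sum_{\bx}e^{-i\bk\cdot\bx}\Psi(\bx)$,
$\bk\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, turns $U$ into multiplication
by a unitary matrix $\hat U(\bk)$.

Write $\Psi=(\Psi^{(+)},\Psi^{(-)})^T$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices.
With the conventions of \cite{AFSS}, the shifts and coins are
\[
 (S_j\Psi)^{(\pm)}(\bx)=\Psi^{(\pm)}(\bx\pm\bm e_j),\qquad
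 C_j=\begin{pmatrix}a_j&b_j\\-b_j&a_j\end{pmatrix},
\]
where $a_j\in[0,1]$ and $b_j=\sqrt{1-a_j^2}$.
The alternate walk $U_{\bm a}=S_dC_d\cdots S_1C_1$ has
\begin{equation}\label{eq:AQW}
 \hat U_{\bm a}(\bk)=e^{ik_d\sigma_3}C_d\cdots e^{ik_1\sigma_3}C_1\in SU(2).
\end{equation}

\subsection{Parameters}

Alternate walks account for the whole class \eqref{eq:walk}.
For $d=2$ this is due to Ohno \cite{Ohno}. The general case is proved in Appendix~\ref{app:normal}.

\begin{thm}[Normal form]\label{thm:normal}
Let $U$ be a unitary operator of the form \eqref{eq:walk}.
After a permutation of the coordinates, there are $m\in\{0,\dots,d\}$ and signs
$h_{m+1},\dots,h_d$ such that
\[
 \hat U(\bk)=e^{-i\sum_{j>m}h_jk_j}\,\hat U'(k_1,\dots,k_m).
\]
If $m=0$, then $\hat U'$ is constant. If $m\ge1$, then
$\hat U'(\bk')=e^{i\theta}W\hat U_{\bm a}(\bk'+\bk^0)W^\dagger$
for some $\bm a\in[0,1]^m$, $\bk^0\in\mathbb T^m$, $\theta\in\mathbb R$ and $W\in U(2)$.
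\end{thm}

The coordinates $j>m$ move deterministically, so $V_j=h_j$ for these $j$.
In the other coordinates, each slice of $\Psi_0$ with fixed $x_{m+1},\dots,x_d$
evolves separately under $U'$.
The walk $U'$ started from a state $\Phi$ has the same position distributions as
$U_{\bm a}$ started from $e^{i\bk^0\cdot\bx}W^\dagger\Phi(\bx)$.
We may therefore take $U=U_{\bm a}$. We read all indices modulo $d$ and set
\[
 c_j=a_j^2-b_j^2,\qquad s_j=2a_jb_j .
\]
We call the walk \emph{irreducible} if $s_j>0$ for every $j$.

\section{Results}\label{sec:results}

We use the following known form of the WLT.
Let $\hat U$ be an $SU(2)$-valued trigonometric polynomial, and put $\tau=\frac12\tr\hat U$.
Suppose that $\tau^2\not\equiv1$, so that $|\tau|<1$ almost everywhere.
This holds for \eqref{eq:AQW}, where $\tau$ has mean zero.
A \emph{mode} is a pair $(\bk,\lambda)$ in which $|\tau(\bk)|<1$ and
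$\lambda=e^{\pm i\arccos\tau(\bk)}$ is one of the two simple eigenvalues of $\hat U(\bk)$.
It has a unit eigenvector $\psi(\bk,\lambda)$ and a group velocity
$\bv(\bk,\lambda)=i\lambda^{-1}\nabla\lambda$.
For every unit vector $\Psi_0$, the variable $\bm X_t/t$ converges in law to $\bm V$, where
\begin{equation}\label{eq:GJS}
 \mathbb E\,g(\bm V)=\int_{\mathbb T^d}\sum_\lambda g\big(\bv(\bk,\lambda)\big)\,
 \big|\psi(\bk,\lambda)^\dagger\hat\Psi_0(\bk)\big|^2\frac{d\bk}{(2\pi)^d}
\end{equation}
for bounded continuous $g$. See \cite{GJS}, and \cite[Proposition 2.2]{CJWW} for this generality.
The closure of the set of group velocities is the joint spectrum $\Sigma(\hat{\bv})$
of the velocity operators.

\subsection{Maximal Speeds and Parameters}

For an irreducible walk, \eqref{eq:G} can be written as
\begin{equation}\label{eq:GF}
 G_j=s_j^2F_j,\qquad
 F_j=1-\frac{(v_{j-1}+v_j)^2}{4a_j^2}-\frac{(v_{j-1}-v_j)^2}{4b_j^2}\qquad(1\le j\le d).
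\end{equation}
Hence
\[
 \Sigma=\{\bv\in\mathbb R^d\mid G_j(\bv)\ge0\text{ for all }j\}
\]
is a compact convex set. Its interior $\Sigma^\circ$ contains the origin
and is defined by the strict inequalities.

\begin{prop}[Maximal speed]\label{prop:speed}
Let the walk be irreducible.
\begin{itemize}
\item[(i)] $\Sigma(\hat{\bv})=\Sigma$.
\item[(ii)] For every $j$, the maximum of $|v_j|$ on $\Sigma$ is
$v_{\max}=\sin\min\{\pi/2,\Theta\}$, where
\[
 \Theta=\min_{\substack{I\subset\{1,\dots,d\}\\ |I|\text{ odd}}}
 \Big(\sum_{i\in I}\arcsin a_i+\sum_{i\notin I}\arcsin b_i\Big).
\]
\end{itemize}
\end{prop}

This gives $v_{\max}=a_1$ for $d=1$. For $d=2$ it gives $v_{\max}=a_1a_2+b_1b_2$,
in agreement with \cite{AFSS}.

\subsection{Regime of Reducible QWs}\label{sec:reducible}

Suppose that $d\ge2$ and some $s_j$ vanishes.
Replacing $(U,\Psi_0)$ by $(TUT^\dagger,T\Psi_0)$ with $T=S_1C_1$ permutes the factors
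of $U$ cyclically and does not change \eqref{eq:GJS}.
So we may assume $s_d=0$. Then
\[
 e^{ik_d\sigma_3}C_d\,e^{ik_{d-1}\sigma_3}C_{d-1}=e^{i(k_d\pm k_{d-1})\sigma_3}C_dC_{d-1},
\]
with the upper sign if $b_d=0$ and the lower sign if $a_d=0$.
Thus $U$ is a direct sum of copies of a $(d-1)$-dimensional walk of the form \eqref{eq:walk}.
There is one copy on each coset of the lattice spanned by
$\bm e_1,\dots,\bm e_{d-2},\bm e_d\pm\bm e_{d-1}$.
The limit law is the mixture of the limit laws on the cosets, weighted by the
squared norms of the restrictions of $\Psi_0$.

Repeating this step, we reach either an irreducible walk or a 1D walk with $a_1\in\{0,1\}$.
If $a_1=0$, then $V=0$. If $a_1=1$, then $V=\pm1$ with probabilities $\|\Psi_0^{(\mp)}\|^2$.
Only the irreducible case remains.

\subsection{Regime of Konno Functions}

Let the walk be irreducible. For $\bv\in\Sigma^\circ$, define angles in $(0,\pi)$ by
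\begin{equation}\label{eq:angles}
\begin{aligned}
 \alpha_j&=\arg\big(c_jv_{j-1}-v_j+i\sqrt{G_j}\big),\\
 \beta_j&=\arg\big(v_{j-1}-c_jv_j+i\sqrt{G_j}\big),\\
 \gamma_j&=\arg\big(c_j-v_{j-1}v_j+i\sqrt{G_j}\big).
\end{aligned}
\end{equation}
For $\be\in\{\pm1\}^d$ and $\bnu\in\{0,1\}^d$, with $|\bnu|=\sum_j\nu_j$, put
\begin{equation}\label{eq:branches}
\begin{aligned}
 \Omega_\be&=\frac12\sum_{j=1}^d\epsilon_j\gamma_j, &
 (\bm\kappa_\be)_j&=\frac{\epsilon_{j+1}\alpha_{j+1}-\epsilon_j\beta_j}{2},\\
 \lambda_{\be\bnu}&=(-1)^{|\bnu|}e^{-i\Omega_\be},\qquad &
 \bk_{\be\bnu}&=\bm\kappa_\be+\pi\bnu .
\end{aligned}
\end{equation}
Finally, define the rank-one projection
\begin{equation}\label{eq:Pi}
 \Pi_\be=\frac12\left(1+\frac{c_1v_d-v_1}{s_1}\,\sigma_1
 -\frac{\epsilon_1\sqrt{G_1}}{s_1}\,\sigma_2-v_d\,\sigma_3\right).
\end{equation}
The following is the main theorem.

\begin{thm}[Konno functions in dimension $d$]\label{thm:main}
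For every $d\ge1$, every irreducible walk and every unit vector $\Psi_0$,
the limit law of $\bm X_t/t$ is absolutely continuous.
Its PDF vanishes outside $\Sigma$, and on $\Sigma^\circ$ it is
\[
 \rho(\bv)=\sum_{\be\in\{\pm1\}^d}w_\be(\bv)f_\be(\bv),
\]
where
\begin{equation}\label{eq:fw}
 f_\be=\frac{4\sin^2\Omega_\be}{(2\pi)^d\sqrt{G_1\cdots G_d}},\qquad
 w_\be=\frac1{2^d}\sum_{\bnu\in\{0,1\}^d}\big|\Pi_\be\hat\Psi_0(\bk_{\be\bnu})\big|^2 .
\end{equation}
The product $w_\be f_\be$ is read as zero wherever $f_\be=0$.
\end{thm}

For localized initial states the sum over $\be$ collapses.

\begin{cor}\label{cor:localized}
Let the walk be irreducible.
\begin{itemize}
\item[(i)] If $\Psi_0$ has finite support, then on $\Sigma^\circ$ the function
$\rho\sqrt{G_1\cdots G_d}$ is a polynomial in $\bv$ divided by a power of $\prod_j(1-v_j^2)$.
\item[(ii)] If $\Psi_0=\delta_{\bm0}\otimes\varphi$ and $m_l=\varphi^\dagger\sigma_l\varphi$,
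then on $\Sigma^\circ$
\[
 \rho(\bv)=\Big(1+m_1\frac{c_1v_d-v_1}{s_1}-m_3v_d\Big)K_d(\bv),
\]
where $K_d=\frac12\sum_\be f_\be$ is the function \eqref{eq:K}.
\end{itemize}
\end{cor}

In particular, $K_d$ is the PDF of a walker that starts at the origin with a maximally mixed coin state.

\subsection{Local Limit Theorem}

For an integer $N\ge0$, let $\Lambda_N=\{-N,-N+2,\dots,N\}$.
For $X\in\Lambda_N$, let $|N,X\rangle\in(\mathbb C^2)^{\otimes N}$ be the normalized sum
of the standard basis tensors that have exactly $(N+X)/2$ factors equal to $(0,1)^T$.
The numbers
\[
 D_j^N(Y,X)=\langle N,Y|C_j^{\otimes N}|N,X\rangle
\]
form Wigner's rotation matrix of spin $N/2$. Put
\[
 Z_N(\bx)=\prod_{j=1}^dD_j^N(x_j,x_{j-1})\quad\text{for }\bx\in\Lambda_N^d .
\]
Let $Z_N(\bx)=0$ for all other $\bx$, and let $Z_{-1}=0$.

\begin{thm}[Exact formula and local limit]\label{thm:local}
\leavevmode
\begin{itemize}
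\item[(i)] For every alternate walk, every $\Psi_0$ and every $t\ge1$,
\[
 \Psi_t=Z_{t-1}*\Psi_1-Z_{t-2}*\Psi_0 ,
\]
where $*$ is convolution on $\mathbb Z^d$.
\item[(ii)] Let the walk be irreducible, and let $\Psi_0$ have finite support.
Uniformly for $\bx/t$ in any compact subset of $\Sigma^\circ$,
\[
 \Psi_t(\bx)=\frac{-2i}{(4\pi t)^{d/2}(G_1\cdots G_d)^{1/4}}
 \sum_{\be,\bnu}e^{\frac{i\pi}4\sum_j\epsilon_j}\sin\Omega_\be\;
 \lambda_{\be\bnu}^t\,e^{i\bk_{\be\bnu}\cdot\bx}\,\Pi_\be\hat\Psi_0(\bk_{\be\bnu})
 +O(t^{-d/2-1}),
\]
where all functions of $\bv$ are evaluated at $\bv=\bx/t$.
\end{itemize}
\end{thm}

Taking the squared norm gives $P(\bm X_t=\bx)$, interference terms included,
with an error $O(t^{-d-1})$.

\subsection{Regime of Longer Steps}

By Corollary~\ref{cor:localized}, one square root suffices to write the PDF of a localized state.
One might hope for a similar formula for all two-state walks of finite range.
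We call a function of $v$ \emph{expressible by radicals} if it is obtained from $v$ and
complex constants by finitely many arithmetic operations and extractions of roots.

\begin{thm}[No formula for longer steps]\label{thm:nogo}
There is a homogeneous two-state walk on $\mathbb Z$ with steps in $\{\pm1,\pm3\}$
such that, for $\Psi_0=\delta_0\otimes(1,0)^T$, the limiting PDF is not expressible
by radicals on any interval $(v_{\max}-\eta,v_{\max})$ with $\eta>0$.
Here $v_{\max}$ is the largest point of the support.
\end{thm}

The proof is in Appendix~\ref{app:nogo}. There we also deduce the same conclusion
for a six-state walk with steps $\pm1$.

\section{Discussion}\label{sec:discussion}

\subsection{How the Functions Reduce to the 1D and 2D Konno Functions}

For $d=1$ we have $G_1=4b_1^2(a_1^2-v^2)$, and the bracket in \eqref{eq:K} is $2b_1^2/(1-v^2)$.
So $K_1=f_{\rm K}(\,\cdot\,;a_1)$.

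For $d=2$, write $\pm$ for the sign $\epsilon_1\epsilon_2$.
Expanding $2\sin^2\Omega_\be=1-\cos(\gamma_1\pm\gamma_2)$ gives
\[
 2(1-v_1^2)(1-v_2^2)\sin^2\Omega_\be
 =\big[1-c_1c_2-v_1^2-v_2^2+(c_1+c_2)v_1v_2\big]\pm\sqrt{G_1G_2}.
\]
The expression in square brackets is $s_1s_2$ times the polynomial $F_0$ of \cite{AFSS}.
By \eqref{eq:GF}, $f_\be$ is therefore the function $f_\pm$ of \eqref{eq:konno2}.
If $a_1=a_2$, then $\gamma_1=\gamma_2$, so $f_-=0$ and $f_+=1/[\pi^2(1-v_1^2)(1-v_2^2)]$,
as in \cite{DMMB}.
Theorem~\ref{thm:main} thus covers both planar regimes, $v_{\max}<1$ and $v_{\max}=1$, at once.

For $d\ge3$ the equality $v_{\max}=1$ is no longer exceptional.
It holds whenever all $a_j$ are close to $1/\sqrt2$, because $\Theta$ is then close to $d\pi/4>\pi/2$.

\subsection{Singular Asymptotics}

The critical values of the velocity map are called \emph{caustics} \cite{AVWW}.
In the plane they lie on the boundary of the support \cite{AFSS}.
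The same is true in every dimension.

\begin{prop}[Caustics]\label{prop:caustics}
Let the walk be irreducible.
\begin{itemize}
\item[(i)] A mode satisfies $\det\nabla_{\bk}\bv=0$ if and only if its velocity lies on $\partial\Sigma$.
\item[(ii)] $K_d$ is real analytic and positive on $\Sigma^\circ$.
Near each point of $\partial\Sigma$ at which some $G_j$ is nonzero,
it lies between two positive multiples of $(G_1\cdots G_d)^{-1/2}$, and so it diverges.
Such points are dense in $\partial\Sigma$ if $d\ge3$, or if $d=2$ and $a_1\ne a_2$.
\end{itemize}
\end{prop}

\subsection{Comparison with Other Models and Methods}

\subsubsection{The Weyl walk}
The 3D Weyl walk \cite{BB,DMPT3} can be written as
$\hat U=e^{ik_3\sigma_3}e^{ik_2\sigma_2}e^{ik_1\sigma_1}$.
The eigenbases of the Pauli matrices are mutually unbiased, so its normal form has $c_1=c_2=c_3=0$.
Hence $\Sigma$ is the intersection of three perpendicular unit cylinders, and
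\[
 K_3(\bv)=\frac{1+\prod_{j=1}^3v_j^2/(1-v_j^2)}
 {\pi^3\sqrt{(1-v_1^2-v_2^2)(1-v_2^2-v_3^2)(1-v_3^2-v_1^2)}} .
\]

\subsubsection{Exact and pointwise formulas}
D'Ariano et al.\ \cite{DMPT2,DMPT3} wrote the propagators of the 2D and 3D Weyl walks
as combinatorial sums.
On the line, Tate \cite{Tate} expressed $U^t$ through Chebyshev polynomials,
and formulas in Jacobi or Krawtchouk polynomials are well known \cite{SU}.
Theorem~\ref{thm:local}(i) reads the Chebyshev polynomial as a character of $SU(2)$,
which makes its Fourier coefficients factor.
A similar product of two Krawtchouk polynomials occurs for domino tilings of the Aztec diamond \cite{CEP}.

Pointwise asymptotics in terms of the Gauss map of the spectral variety were obtained in \cite{BBBP}.
Theorem~\ref{thm:local}(ii) makes every term explicit for our walks.
It is also uniform across the zeros of $\sin\Omega_\be$, where the two eigenvalues meet.

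\subsubsection{Geometry and factorization}
A geometric derivation of the 1D Konno function from spin rotations was given in \cite{KFK}.
Theorem~\ref{thm:normal} is a factorization result for matrix polynomials of degree one in each variable.
In two variables it is related to the splitting lemma for quaternionic polynomials in \cite{SK}.
For higher degrees such factorizations can fail \cite{NKKMG}.

\section{Proofs}\label{sec:proofs}

We first analyze a single coin. We then construct all inverse branches of the velocity map,
compute their Jacobians, and change variables in \eqref{eq:GJS}.
The walk is irreducible throughout, except in the proof of Theorem~\ref{thm:local}(i).

\subsection{A Single Coin}

In this subsection we drop the index $j$ and write $(x,y)$ for $(v_{j-1},v_j)$,
regarded as two independent variables. Expansion shows that
\begin{equation}\label{eq:threeG}
 G=s^2(1-x^2)-(cx-y)^2=s^2(1-y^2)-(x-cy)^2=(1-x^2)(1-y^2)-(c-xy)^2 .
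\end{equation}
On the open ellipse $\{G>0\}$ we therefore have $|x|,|y|<1$.
With $r_x=\sqrt{1-x^2}$ and $r_y=\sqrt{1-y^2}$, the definition \eqref{eq:angles} becomes
\begin{equation}\label{eq:polar}
 sr_xe^{i\alpha}=cx-y+i\sqrt G,\qquad
 sr_ye^{i\beta}=x-cy+i\sqrt G,\qquad
 r_xr_ye^{i\gamma}=c-xy+i\sqrt G .
\end{equation}
Differentiating $\cos\alpha$, $\cos\beta$ and $\cos\gamma$ gives
\begin{equation}\label{eq:diff}
\begin{gathered}
 \sqrt G\,d\alpha=dy-\frac{c-xy}{r_x^2}\,dx,\qquad
 \sqrt G\,d\beta=\frac{c-xy}{r_y^2}\,dy-dx,\\
 \sqrt G\,d\gamma=\frac{y-cx}{r_x^2}\,dx+\frac{x-cy}{r_y^2}\,dy .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq:dgamma}
 d\gamma=x\,d\alpha-y\,d\beta .
\end{equation}

A unit vector $\psi\in\mathbb C^2$ is determined up to a phase by its Bloch vector $\bm n$.
This is the unit vector in $\mathbb R^3$ with $n_l=\psi^\dagger\sigma_l\psi$.
For $|x|<1$, the vector
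\[
 u(x,\theta)=\frac1{\sqrt2}\begin{pmatrix}e^{i\theta/2}\sqrt{1-x}\\ e^{-i\theta/2}\sqrt{1+x}\end{pmatrix}
\]
has Bloch vector $(r_x\cos\theta,-r_x\sin\theta,-x)$. It satisfies
\begin{equation}\label{eq:shiftu}
 e^{ik\sigma_3}u(x,\theta)=u(x,\theta+2k),\qquad u(x,\theta+2\pi)=-u(x,\theta).
\end{equation}

\begin{lem}\label{lem:coin}
\leavevmode
\begin{itemize}
\item[(i)] Let $\psi$ be a unit vector, and put $x=-\psi^\dagger\sigma_3\psi$ and
$y=-(C\psi)^\dagger\sigma_3C\psi$. Then $G(x,y)\ge0$.
If $G(x,y)>0$, then $\psi$ is proportional to $u(x,\epsilon\alpha)$ for exactly one sign $\epsilon$.
\item[(ii)] If $G(x,y)>0$ and $\epsilon=\pm1$, then
$C\,u(x,\epsilon\alpha)=e^{-i\epsilon\gamma/2}\,u(y,\epsilon\beta)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $C^\dagger\sigma_1C=c\sigma_1-s\sigma_3$, $C^\dagger\sigma_2C=\sigma_2$ and
$C^\dagger\sigma_3C=s\sigma_1+c\sigma_3$. So $C$ acts on Bloch vectors by
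\begin{equation}\label{eq:rotation}
 \bm n\mapsto(cn_1-sn_3,\ n_2,\ sn_1+cn_3).
\end{equation}

(i) Here $n_3=-x$ and $sn_1=cx-y$.
By \eqref{eq:threeG}, $G=s^2(1-n_3^2-n_1^2)=s^2n_2^2\ge0$.
If $G>0$, then $sn_2=-\epsilon\sqrt G$ for exactly one $\epsilon$.
By \eqref{eq:polar}, $\bm n$ is then the Bloch vector of $u(x,\epsilon\alpha)$.

(ii) Since $C$ is real, complex conjugation reduces the claim to $\epsilon=1$.
By \eqref{eq:polar}, the rotation \eqref{eq:rotation} sends the Bloch vector of $u(x,\alpha)$
to $\big((x-cy)/s,-\sqrt G/s,-y\big)$, which is that of $u(y,\beta)$.
Hence $Cu(x,\alpha)=\zeta\,u(y,\beta)$, where the phase $\zeta$ is continuous in $(x,y)$.
Multiplying the two components on each side gives
\[
 \frac{r_y}2\,\zeta^2=\frac{cr_x}2+\frac s2(x\cos\alpha-i\sin\alpha)
 =\frac{c-xy-i\sqrt G}{2r_x}=\frac{r_y}2\,e^{-i\gamma}.
\]
So $\zeta e^{i\gamma/2}=\pm1$, and the sign is constant on the ellipse.
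At $x=y=0$ we have $\alpha=\beta=\pi/2$ and $e^{i\gamma/2}=a+ib$.
Also $u(0,\pi/2)\propto(1,-i)^T$ is an eigenvector of $C$ with eigenvalue $a-ib$.
The sign is therefore $+$.
\end{proof}

\subsection{Inverse Velocity Maps and Joint Spectrum}

\begin{prop}\label{prop:inverse}
\leavevmode
\begin{itemize}
\item[(i)] For $\bv\in\Sigma^\circ$ and all $\be,\bnu$, the matrix $\Pi_\be$ is the orthogonal
projection onto an eigenvector of $\hat U(\bk_{\be\bnu})$ with eigenvalue $\lambda_{\be\bnu}$.
\item[(ii)] The velocity of every mode lies in $\Sigma$.
\item[(iii)] The map $(\bv,\be,\bnu)\mapsto(\bk_{\be\bnu}(\bv),\lambda_{\be\bnu}(\bv))$ is a bijection
from the triples with $\bv\in\Sigma^\circ$ and $\sin\Omega_\be(\bv)\ne0$ onto the modes with velocity
in $\Sigma^\circ$. The image of $(\bv,\be,\bnu)$ has velocity $\bv$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\bk=\bk_{\be\bnu}$. Lemma~\ref{lem:coin}(ii) and \eqref{eq:shiftu} give
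\begin{equation}\label{eq:chain}
 e^{ik_j\sigma_3}C_j\,u(v_{j-1},\epsilon_j\alpha_j)
 =(-1)^{\nu_j}e^{-i\epsilon_j\gamma_j/2}\,u(v_j,\epsilon_{j+1}\alpha_{j+1}).
\end{equation}
Applying this for $j=1,\dots,d$ shows that $u(v_d,\epsilon_1\alpha_1)$ is an eigenvector
with eigenvalue $\lambda_{\be\bnu}$.
Its Bloch vector shows that the projection onto it is \eqref{eq:Pi}.

(ii) Take a mode with unit eigenvector $\psi_0$, and put
$\psi_j=e^{ik_j\sigma_3}C_j\psi_{j-1}$ for $j=1,\dots,d$. Then $\psi_d=\lambda\psi_0$.
First-order perturbation theory gives
$\partial_j\lambda=\psi_0^\dagger(\partial_j\hat U)\psi_0=i\lambda\,\psi_j^\dagger\sigma_3\psi_j$.
Hence
\begin{equation}\label{eq:height}
 v_j=-\psi_j^\dagger\sigma_3\psi_j=-(C_j\psi_{j-1})^\dagger\sigma_3C_j\psi_{j-1},
 \qquad v_0=v_d=-\psi_0^\dagger\sigma_3\psi_0 .
\end{equation}
Lemma~\ref{lem:coin}(i), applied to $C_j$ and $\psi_{j-1}$, gives $G_j(\bv)\ge0$.

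(iii) If $\sin\Omega_\be\ne0$, then $\lambda_{\be\bnu}$ is not real, so the pair is a mode.
Its velocity is $\bv$ by \eqref{eq:chain} and \eqref{eq:height}.

Conversely, take a mode with velocity $\bv\in\Sigma^\circ$.
By Lemma~\ref{lem:coin}(i) there is a unique $\be$ with
$\psi_{j-1}\propto u(v_{j-1},\epsilon_j\alpha_j)$ for $j=1,\dots,d$.
Since $\psi_d\propto\psi_0$, it follows that $\psi_j\propto u(v_j,\epsilon_{j+1}\alpha_{j+1})$
for $j=1,\dots,d$.
On the other hand, Lemma~\ref{lem:coin}(ii) gives $\psi_j\propto u(v_j,\epsilon_j\beta_j+2k_j)$.
As $|v_j|<1$, we obtain
\[
 2k_j\equiv\epsilon_{j+1}\alpha_{j+1}-\epsilon_j\beta_j\pmod{2\pi}.
\]
So $\bk=\bk_{\be\bnu}(\bv)$ in $\mathbb T^d$ for a unique $\bnu$.
By (i), $\lambda=\lambda_{\be\bnu}(\bv)$, and $\sin\Omega_\be\neq0$ because $\lambda$ is not real.
By \eqref{eq:chain}, this construction recovers a triple from its image,
so the two maps are mutually inverse.
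\end{proof}

Summing $2\sin^2\Omega_\be=1-\operatorname{Re}\prod_je^{i\epsilon_j\gamma_j}$ over $\be$ gives
\begin{equation}\label{eq:sumsin}
 \sum_\be\sin^2\Omega_\be=2^{d-1}\Big(1-\prod_{j=1}^d\cos\gamma_j\Big)>0
 \quad\text{on }\Sigma^\circ .
\end{equation}
Every point of $\Sigma^\circ$ is therefore a group velocity.
Together with Proposition~\ref{prop:inverse}(ii), this proves Proposition~\ref{prop:speed}(i).
Proposition~\ref{prop:speed}(ii) is proved in Appendix~\ref{app:speed}.

\subsection{Jacobians of the Inverse Maps}

\begin{prop}\label{prop:jacobian}
On $\Sigma^\circ$ we have $|\det\nabla_{\bv}\bm\kappa_\be|=\pi^df_\be$.
\end{prop}

\begin{proof}
Put $g_j=\epsilon_j\gamma_j$, $r_j=\sqrt{1-v_j^2}$ and $R=\diag(r_1,\dots,r_d)$.
By \eqref{eq:polar},
\[
 \epsilon_j\sqrt{G_j}=r_{j-1}r_j\sin g_j,\qquad c_j-v_{j-1}v_j=r_{j-1}r_j\cos g_j .
\]
With $z_j=dv_j/r_j$, Eq.~\eqref{eq:diff} then yields
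\[
 -2r_j\,d(\bm\kappa_\be)_j=(\cot g_j+\cot g_{j+1})z_j-\frac{z_{j-1}}{\sin g_j}-\frac{z_{j+1}}{\sin g_{j+1}} .
\]
Thus $-2\nabla\bm\kappa_\be=R^{-1}MR^{-1}$, where $M$ is the symmetric matrix of the quadratic form
\[
 \sum_{j=1}^d\frac{(z_{j-1}^2+z_j^2)\cos g_j-2z_{j-1}z_j}{\sin g_j}
 =\sum_{j=1}^d\frac{\big(e^{ig_j/2}z_j-e^{-ig_j/2}z_{j-1}\big)^2}{\sin g_j}.
\]
The two sides agree because they differ by $i\sum_j(z_j^2-z_{j-1}^2)=0$.
Hence $M=A^T\diag(1/\sin g_j)A$, where $(Az)_j=e^{ig_j/2}z_j-e^{-ig_j/2}z_{j-1}$.

For $d\ge2$, only the identity and one $d$-cycle contribute to $\det A$. So
\[
 \det A=e^{i\Omega_\be}-e^{-i\Omega_\be}=2i\sin\Omega_\be ,
\]
and for $d=1$ this is immediate. We conclude that
\[
 |\det\nabla\bm\kappa_\be|=\frac{4\sin^2\Omega_\be}{2^d\prod_jr_j^2\sin\gamma_j}
 =\frac{4\sin^2\Omega_\be}{2^d\sqrt{G_1\cdots G_d}} .\qedhere
\]
\end{proof}

\subsection{Derivation of the Limiting PDF}

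\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side of \eqref{eq:GJS} is an integral over the set of modes,
which consists of two copies of $\{|\tau|<1\}$.
The two velocities over $\bk$ are $\pm\nabla\tau/\sqrt{1-\tau^2}$,
and $G_j$ is a constant minus a quadratic form.
So $(1-\tau^2)G_j(\bv(\bk,\lambda))$ is a trigonometric polynomial in $\bk$, independent of $\lambda$.
It is not identically zero, because some mode has its velocity in $\Sigma^\circ$.
The modes with velocity on $\partial\Sigma$ therefore form a null set.

By Proposition~\ref{prop:inverse}, each remaining mode is covered exactly once by the smooth maps
$(\bk_{\be\bnu},\lambda_{\be\bnu})$, defined on the open sets $\{\bv\in\Sigma^\circ\mid f_\be(\bv)>0\}$.
On these sets they are local diffeomorphisms, by Proposition~\ref{prop:jacobian}.
In particular, $\hat\Psi_0(\bk_{\be\bnu}(\bv))$ is defined almost everywhere on them.
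Changing variables gives
\[
 \mathbb E\,g(\bm V)=\sum_{\be,\bnu}\int_{\{f_\be>0\}}g(\bv)\,
 \big|\Pi_\be\hat\Psi_0(\bk_{\be\bnu})\big|^2\,\frac{\pi^df_\be}{(2\pi)^d}\,d\bv
 =\int_{\Sigma^\circ}g\sum_\be w_\be f_\be\,d\bv .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:localized}]
(i) Summing over $\bnu$ gives
\[
 w_\be=\sum_{\bx-\bx'\in2\mathbb Z^d}e^{i\bm\kappa_\be\cdot(\bx-\bx')}\,
 \Psi_0(\bx)^\dagger\Pi_\be\Psi_0(\bx').
\]
Put $q_j=\epsilon_j\sqrt{G_j}$. By \eqref{eq:polar},
\[
 e^{\pm2i(\bm\kappa_\be)_j}
 =\frac{(c_{j+1}v_j-v_{j+1}\pm iq_{j+1})(v_{j-1}-c_jv_j\mp iq_j)}{s_js_{j+1}(1-v_j^2)},\qquad
 e^{\pm2i\Omega_\be}=\prod_j\frac{c_j-v_{j-1}v_j\pm iq_j}{1-v_j^2}.
\]
So $w_\be\sin^2\Omega_\be$ is a fixed polynomial in the quantities $v_j$, $(1-v_j^2)^{-1}$ and $q_j$.
The sum over $\be$ removes every monomial containing an odd power of some $q_j$, and $q_j^2=G_j$.

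(ii) Equations \eqref{eq:sumsin} and \eqref{eq:polar} show that $\frac12\sum_\be f_\be$ equals \eqref{eq:K}.
Here $w_\be=\varphi^\dagger\Pi_\be\varphi$. Since $f_{-\be}=f_\be$, the $\sigma_2$ term of
\eqref{eq:Pi} cancels in the sum. The other terms do not depend on $\be$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:caustics}]
(i) Near a mode with velocity in $\Sigma^\circ$, the labels $\be,\bnu$ of
Proposition~\ref{prop:inverse} are constant by continuity.
So $\bk_{\be\bnu}(\bv(\bk,\lambda))=\bk$ nearby, and $\nabla_\bk\bv$ is invertible.
Conversely, if $\nabla_\bk\bv$ is invertible, then the nearby velocities fill an open subset of $\Sigma$.
Hence $\bv\in\Sigma^\circ$.

(ii) We have $\pi^d\sqrt{G_1\cdots G_d}\,K_d=1-\prod_i\cos\gamma_i$.
This is analytic on $\Sigma^\circ$ and lies between $1-|\cos\gamma_j|$ and $2$, for every $j$.
Near a point where $G_j>0$, the lower bound stays away from zero.
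A point where all $G_j$ vanish lies on the cone $\{F_1=F_2\}$.
In the cases listed, $F_1-F_2$ is a nonzero quadratic form.
The cone then contains a nowhere dense set of directions, and so meets $\partial\Sigma$
in a nowhere dense set.
\end{proof}

\subsection{Derivation of the Local Limit Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Let $\chi_N(\bk)$ be the trace of $\hat U(\bk)^{\otimes N}$ on the symmetric tensors,
and put $\chi_{-1}=0$.
If $\lambda^{\pm1}$ are the eigenvalues of $\hat U$, then $\chi_N=\sum_{l\in\Lambda_N}\lambda^l$.
So $\chi_N=2\tau\chi_{N-1}-\chi_{N-2}$ for $N\ge1$.
Since $\hat U^2=2\tau\hat U-1$, induction gives
\[
 \hat U^t=\chi_{t-1}\hat U-\chi_{t-2}.
\]
The vectors $|N,X\rangle$ form an orthonormal basis of the symmetric tensors, and
$(e^{ik\sigma_3})^{\otimes N}|N,X\rangle=e^{-ikX}|N,X\rangle$.
Computing the trace of the product \eqref{eq:AQW} in this basis gives
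$\chi_N(\bk)=\sum_{\bx}e^{-i\bk\cdot\bx}Z_N(\bx)$. The claim follows by Fourier inversion.
\end{proof}

For part (ii) we need the classical asymptotics of Wigner's matrix \cite{BT}.
Appendix~\ref{app:wigner} proves them in our conventions.
For a single coin, put
\[
 L(N,X,Y)=\tfrac12(X\alpha-Y\beta-N\gamma),
\]
with the angles evaluated at $(x,y)=(X/N,Y/N)$.

\begin{lem}\label{lem:wigner}
For $X,Y\in\Lambda_N$, uniformly for $(X/N,Y/N)$ in a compact subset of $\{G>0\}$,
\[
 D^N(Y,X)=\frac1{\sqrt{\pi N}\,G^{1/4}}\sum_{\epsilon=\pm1}
 e^{i\epsilon(L-\gamma/2+\pi/4)}+O(N^{-3/2}).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
By \eqref{eq:dgamma}, the gradient of $L$ in $(N,X,Y)$ is $\frac12(-\gamma,\alpha,-\beta)$.
Its second derivatives are therefore $O(1/N)$ on the compact sets in question.
Fix $\bx'\in\mathbb Z^d$ and $l\in\{1,2\}$.
Apply Lemma~\ref{lem:wigner} to each factor of $Z_{t-l}(\bx-\bx')$,
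and expand around $(t,x_{j-1},x_j)$.
If all coordinates of $\bx-\bx'$ have the parity of $t-l$, this gives
\[
 Z_{t-l}(\bx-\bx')=\frac{1}{(\pi t)^{d/2}(G_1\cdots G_d)^{1/4}}
 \sum_\be e^{\frac{i\pi}4\sum_j\epsilon_j}\,
 e^{i\bm\kappa_\be\cdot(\bx-\bx')-i(t-l+1)\Omega_\be}+O(t^{-d/2-1}),
\]
with all functions of $\bv$ evaluated at $\bx/t$. Otherwise the left side is zero.
The indicator of the parity condition is
$2^{-d}\sum_\bnu(-1)^{(t-l)|\bnu|}e^{i\pi\bnu\cdot(\bx-\bx')}$.
Hence, for a fixed state $\Phi$ of finite support,
\[
 (Z_{t-l}*\Phi)(\bx)=\frac{1}{(4\pi t)^{d/2}(G_1\cdots G_d)^{1/4}}
 \sum_{\be,\bnu}e^{\frac{i\pi}4\sum_j\epsilon_j}e^{-i\Omega_\be}
 \lambda_{\be\bnu}^{t-l}\,e^{i\bk_{\be\bnu}\cdot\bx}\,\hat\Phi(\bk_{\be\bnu})+O(t^{-d/2-1}).
\]
Insert this in part (i), and write $\lambda=\lambda_{\be\bnu}$.
Since $\hat U\in SU(2)$, Proposition~\ref{prop:inverse}(i) gives
$\hat U(\bk_{\be\bnu})-\lambda^{-1}=(\lambda-\lambda^{-1})\Pi_\be$.
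This holds also when $\lambda=\pm1$. Therefore
\[
 e^{-i\Omega_\be}\big(\lambda^{t-1}\hat U(\bk_{\be\bnu})-\lambda^{t-2}\big)
 =e^{-i\Omega_\be}(1-\lambda^{-2})\lambda^t\,\Pi_\be=-2i\sin\Omega_\be\;\lambda^t\,\Pi_\be ,
\]
which yields the stated formula.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The limit law is now explicit for every homogeneous two-state walk with steps in $\{\pm1\}^d$
and every initial state.
The 1D and 2D Konno functions are the first two cases of \eqref{eq:fw}.
For irreducible walks, the velocities fill a convex body with no interior caustics,
and the weak limit of a localized state has a pointwise refinement.

Formulas in radicals do not exist in general for longer steps or larger coins.
We have shown this by example, and have not classified the solvable walks in those wider classes.
Our local limit theorem is confined to $\Sigma^\circ$.
The product formula is a natural starting point for asymptotics at the faces and corners of $\Sigma$.

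\appendix

\section{Proof of Theorem~\ref{thm:normal}}\label{app:normal}

\begin{lem}\label{lem:factor}
Let $P$ be a $2\times2$ matrix of polynomials of degree at most one in each of finitely many
variables $z_j$. Suppose that $P$ is unitary on the torus $|z_j|=1$.
Then $P$ is a product, in some order, of constant unitary matrices and of one factor
$\diag(z_j^{e},z_j^{e'})$ for each $j$, where $e,e'\in\{0,1\}$ depend on $j$.
\end{lem}

\begin{proof}
We use induction on the number of variables. The case of no variables is trivial.
Choose a variable $z_l$ and write $P=z_lA+B$, with $A,B$ independent of $z_l$.
On the torus, unitarity gives
\[
 A^\dagger B=0,\qquad AB^\dagger=0,\qquad A^\dagger A+B^\dagger B=1 .
\]
Thus $A=AA^\dagger A$, so $A^\dagger A$ is a projection. Its rank is constant by continuity.
If the rank is $0$ or $2$, then $A=0$ or $B=0$, and the induction hypothesis applies.

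Suppose that the rank is one. Then $\det A$ vanishes identically.
Unique factorization of polynomials gives $A=\mu\,pq^T$, where $\mu$ is a monic monomial and
$p,q$ are polynomial column vectors, neither of which is divisible by a variable.
In each variable, the degree of $A$ is the sum of the degrees of $\mu$, $p$ and $q$.
So these three involve disjoint sets of variables.
Let $J$ and $J'$ index the variables of $p$ and of $q$.
On the torus, $|p|^2|q|^2=\tr A^\dagger A=1$.
Since $J\cap J'=\emptyset$, both norms are constant, and we may take $|p|=|q|=1$.

On the torus, define
\[
 \tilde p=\Big(\prod_{j\in J}z_j\Big)(-\bar p_2,\bar p_1)^T,\qquad
 \tilde q=\Big(\prod_{j\in J'}z_j\Big)(-\bar q_2,\bar q_1)^T .
\]
These are polynomial vectors of degree at most one in each variable.
The matrices $(p\ \tilde p)$ and $(q\ \tilde q)$ are unitary on the torus.
For $j\in J$, both exponents $0$ and $1$ of $z_j$ occur in $p$, and hence in $\tilde p$.
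The same holds for $\tilde q$ and $j\in J'$.

The relations $A^\dagger B=0$ and $BA^\dagger=0$ say that $p^\dagger B=0$ and $B\bar q=0$.
Hence $B=\mu'\tilde p\,\tilde q^T$, where $\mu'=\tilde p^\dagger B\,\overline{\tilde q}$ is a Laurent polynomial.
On the torus, $|\mu'|^2=\tr B^\dagger B=1$.
So $\mu'$ is a unit of the ring of Laurent polynomials, that is, a monomial,
and its coefficient has modulus one.
Only the exponents $0$ and $1$ occur in $B$.
It follows that $\mu'$ involves no variable from $J\cup J'$, and that its other exponents are $0$ or $1$.
Now
\[
 P=(p\ \tilde p)\,\diag(z_l\mu,\mu')\,(q\ \tilde q)^T .
\]
The middle factor has the required form in the variables outside $J\cup J'$.
The outer factors involve only $J$ and $J'$ respectively, and neither set contains $l$.
The induction hypothesis applies to them.
\end{proof}

To prove the theorem, apply the lemma to $P=e^{i\sum_jk_j}\hat U(\bk)$ with $z_j=e^{2ik_j}$.
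The matrix $e^{-ik_j}\diag(z_j^e,z_j^{e'})$ is either a scalar $e^{\pm ik_j}$,
or $e^{ik_j\sigma_3}$, or $\sigma_1e^{ik_j\sigma_3}\sigma_1$.
Collect the scalars and relabel the coordinates. What remains is a constant if $m=0$, and otherwise
\[
 \hat U'=W_me^{ik_m\sigma_3}W_{m-1}\cdots e^{ik_1\sigma_3}W_0
 =W_m\big[e^{ik_m\sigma_3}C_m'\cdots e^{ik_1\sigma_3}C_1'\big]W_m^\dagger
\]
with constant unitary matrices $C_1'=W_0W_m$ and $C_j'=W_{j-1}$ for $j\ge2$.
As in \cite[Lemma 1]{AFSS}, write $C_j'=e^{i\theta_j}e^{i\phi_j\sigma_3}C_je^{i\phi_j'\sigma_3}$.
The theorem follows with $\theta=\sum_j\theta_j$, $W=W_me^{-i\phi_1'\sigma_3}$ and
$k_j^0=\phi_j+\phi_{j+1}'$, where the indices are taken modulo $m$.

\section{Proof of Proposition~\ref{prop:speed}(ii)}\label{app:speed}

By \eqref{eq:threeG}, $\Sigma\subset[-1,1]^d$. Write $v_j=\sin\phi_j$ with $|\phi_j|\le\pi/2$.
The last expression in \eqref{eq:threeG} shows that $G_j\ge0$ is equivalent to
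$-\cos(\phi_j+\phi_{j-1})\le c_j\le\cos(\phi_j-\phi_{j-1})$.
Since $c_j=\cos(2\arcsin b_j)=-\cos(2\arcsin a_j)$, this means
\begin{equation}\label{eq:lip}
 |\phi_j-\phi_{j-1}|\le2\arcsin b_j,\qquad|\phi_j+\phi_{j-1}|\le2\arcsin a_j .
\end{equation}
Form a multigraph on the vertices $(j,\pm)$.
The $j$th coin contributes edges from $(j-1,\pm)$ to $(j,\pm)$ of length $2\arcsin b_j$,
and edges from $(j-1,\pm)$ to $(j,\mp)$ of length $2\arcsin a_j$.
These two lengths add up to $\pi$.
The conditions \eqref{eq:lip} say that $(j,\pm)\mapsto\pm\phi_j$ is $1$-Lipschitz for the path metric.

Consider a path from $(j,+)$ to $(j,-)$ with no repeated vertex.
If it reverses its direction around the cycle, it uses two edges of different types from one coin,
so its length is at least $\pi$.
Otherwise it goes around the cycle once and changes sign an odd number of times,
so its length is at least $2\Theta$.
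Routes of lengths $\pi$ and $2\Theta$ both exist.
The distance between $(j,+)$ and $(j,-)$ is therefore $\ell=\min\{\pi,2\Theta\}$,
and $|\phi_j|\le\ell/2$ on $\Sigma$.

For the converse, take the function $p\mapsto\frac12[\dist(p,(j,-))-\dist(p,(j,+))]$.
It is $1$-Lipschitz, odd under the exchange of signs, and bounded by $\ell/2\le\pi/2$.
It therefore defines a point of $\Sigma$, and at this point $\phi_j=\ell/2$.

\section{Proof of Lemma~\ref{lem:wigner}}\label{app:wigner}

Let $x=X/N$ and $y=Y/N$.
The component of $u(x,\theta)^{\otimes N}$ along $|N,X'\rangle$ is $e^{-i\theta X'/2}$ times
the square root of a binomial probability.
For $X'=X$, Stirling's formula shows that this probability is
\[
 p_N(x)=\frac1{r_x}\sqrt{\frac2{\pi N}}\,\big(1+O(N^{-1})\big).
\]
Extracting Fourier coefficients gives
\[
 \sqrt{p_N(x)p_N(y)}\,D^N(Y,X)=\iint_{\mathbb T^2}e^{i(X\theta-Y\theta')/2}
 \big[u(y,\theta')^\dagger C\,u(x,\theta)\big]^N\frac{d\theta\,d\theta'}{4\pi^2}.
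\]
The integrand is $2\pi$-periodic, since $X\equiv Y\equiv N\pmod 2$.
The bracket has modulus at most one.
By Lemma~\ref{lem:coin}, equality holds only at $(\theta,\theta')=\pm(\alpha,\beta)$.
Away from these two points the integrand is exponentially small, uniformly by compactness.
The two points give complex conjugate contributions.

Let $\langle\,\cdot\,\rangle$ be the expectation in the state $u(x,\alpha)$,
and put $\sigma'=C^\dagger\sigma_3C$.
By Lemma~\ref{lem:coin}(ii), the integrand at $(\alpha+\xi,\beta+\xi')$ is
\[
 e^{iL}\,\big\langle e^{-i\xi'(\sigma'+y)/2}\,e^{i\xi(\sigma_3+x)/2}\big\rangle^N .
\]
We have $\langle\sigma_3\rangle=-x$, $\langle\sigma'\rangle=-y$ and
$\langle\sigma'\sigma_3\rangle=c-is\langle\sigma_2\rangle=c+i\sqrt G$.
By \eqref{eq:polar}, the logarithm of the expectation is therefore
\[
 -\tfrac18\big(r_x^2\xi^2+r_y^2\xi'^2-2e^{i\gamma}r_xr_y\,\xi\xi'\big)+O(|\xi|^3+|\xi'|^3).
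\]
In the variables $(r_x\xi\pm r_y\xi')/\sqrt2$, the quadratic form in parentheses is diagonal.
Its coefficients are $1\mp e^{i\gamma}$, and both have positive real part.
The product of their principal square roots is $\sqrt{2\sin\gamma}\,e^{i(\gamma/2-\pi/4)}$.
Laplace's method (see \cite[Theorem 7.7.5]{Hormander}) replaces the local integral
by the Gaussian one, with a uniform relative error $O(N^{-1})$.
The contribution of $(\alpha,\beta)$ is thus
\[
 \frac{e^{iL}}{4\pi^2}\cdot\frac{8\pi\,e^{-i(\gamma/2-\pi/4)}}{Nr_xr_y\sqrt{2\sin\gamma}}
 \,\big(1+O(N^{-1})\big).
\]
Add the complex conjugate, divide by $\sqrt{p_N(x)p_N(y)}$, and use $r_xr_y\sin\gamma=\sqrt G$.
This gives the lemma.

\section{Proof of Theorem~\ref{thm:nogo}}\label{app:nogo}

\subsection{The Walk}

Let
\[
 q(k)=\sin k-\tfrac13\sin^3k-2\cos k+\tfrac23\cos^3k,
 \qquad\text{so that}\qquad q'(k)=\cos^3k+2\sin^3k .
\]
Put $\tau=\delta q$, where $\delta>0$ is small.
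Then $1-\tau^2$ is a positive trigonometric polynomial of degree three in $2k$.
By the Fej\'er--Riesz theorem it equals $|g|^2$, where $g$ is $e^{-3ik}$ times a cubic polynomial in $e^{2ik}$.
The matrix
\[
 \hat U(k)=\begin{pmatrix}\tau&g\\-\bar g&\tau\end{pmatrix}\in SU(2)
\]
defines a walk with steps in $\{\pm1,\pm3\}$.
The two components of each eigenvector have equal moduli.
So for $\Psi_0=\delta_0\otimes(1,0)^T$ both weights in \eqref{eq:GJS} are $1/2$.
Hence $V$ is symmetric, and $V^2$ has the law of
\[
 \frac{\tau'(k)^2}{1-\tau(k)^2}=\delta^2R_\delta(\tan k),\qquad
 R_\delta(y)=\frac{(1+2y^3)^2}{(1+y^2)^3-\delta^2p(y)^2},
\]
with $k$ uniform on $\mathbb R/\pi\mathbb Z$.
Here $p(y)=\frac23y^3-2y^2+y-\frac43$, so that $q(k)=p(\tan k)\cos^3k$.
The displayed function of $k$ is analytic and nonconstant, so $V$ has a PDF $\rho$.

\subsection{The Galois Group}

The rational function $R_0$ has degree six, and
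\[
 R_0'(y)=\frac{6y(2y-1)(1+2y^3)}{(1+y^2)^4},\qquad
 R_0(y)=4-12y^{-2}+O(y^{-3})\quad(y\to\infty).
\]
Its branch values are thus $0$, $\infty$, $R_0(0)=1$, $R_0(1/2)=4/5$ and $R_0(\infty)=4$.
The local monodromy has cycle type $(2,2,2)$ over $0$ and $(3,3)$ over $\infty$.
Over each of the other three values it is a transposition.

The monodromy group $\Gamma$ is transitive, and it is generated by these five permutations,
whose product is the identity.
Let $\Gamma_0$ be the normal subgroup generated by all transpositions in $\Gamma$.
In $\Gamma/\Gamma_0$, the generators over $0$ and $\infty$ are inverse to each other,
and their orders divide $2$ and $3$ respectively. Both are therefore trivial, so $\Gamma=\Gamma_0$.
A transitive group generated by transpositions is the full symmetric group.
Hence $\Gamma=\mathfrak S_6$.

Fix finitely many loops that generate this monodromy.
For small $\delta$, the function $R_\delta$ still has degree six and has no branch value on these loops.
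By continuity the loops induce the same permutations.
So the monodromy group of $R_\delta$ is also $\mathfrak S_6$.
This is the Galois group of the equation $R_\delta(y)=\zeta$ over $\mathbb C(\zeta)$.

\subsection{The Density}

On $\mathbb R/\pi\mathbb Z$, the function $R_0(\tan k)$ attains its maximum only at $k=\pi/2$,
and this maximum is nondegenerate.
For small $\delta$, the maximum of $R_\delta(\tan k)$ is therefore also unique and nondegenerate.
Let $v$ be slightly smaller than $v_{\max}$, and put $\zeta=v^2/\delta^2$.
The equation $R_\delta(\tan k)=\zeta$ has exactly two solutions $k_1<k_2$, both near the maximum.
Thus $P(V>v)=(k_2-k_1)/(2\pi)$. With $y_i=\tan k_i$, differentiation gives
\[
 \rho(v)=\frac{v}{\pi\delta^2}\,\Delta,\qquad
 \Delta=H(y_1)-H(y_2),\qquad H(y)=\frac1{(1+y^2)R_\delta'(y)} .
\]
Here $H(y_1)>0>H(y_2)$, so $\Delta\ne0$.

Suppose that $\rho$ were expressible by radicals on such an interval.
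Since $v=\delta\sqrt\zeta$, the element $\Delta$ of the splitting field would lie in a radical
extension of $\mathbb C(\zeta)$.
Its normal closure would then have a solvable Galois group.
Every normal subgroup of $\mathfrak S_6$ with solvable quotient contains the alternating group,
so all even permutations would fix $\Delta$.
But $(12)(34)$ sends $\Delta$ to $-\Delta$. This contradiction proves the theorem.

\subsection{Larger Coins}

A $2\times2$ polynomial matrix that is unitary on $|z|=1$ and has determinant $z^N$
is a product of constant unitary matrices and $N$ factors $\diag(z,1)$ \cite[Chap.~14]{Vaidyanathan}.
Apply this to $e^{3ik}\hat U$ with $z=e^{2ik}$.
It gives $U=U_3U_2U_1$, where each $U_i$ is a two-state walk with steps $\pm1$.
The six-state walk
\[
 (\Phi_1,\Phi_2,\Phi_3)\mapsto(U_3\Phi_3,\ U_1\Phi_1,\ U_2\Phi_2)
\]
has steps $\pm1$. Started from $(\Psi_0,0,0)$, it is in the state $(U^t\Psi_0,0,0)$ at time $3t$.
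Its asymptotic velocity is therefore $V/3$, whose PDF is again not expressible by radicals.

\end{document}
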